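# SOFT DISPERSING BILLIARDS WITH ISLANDS AT ALL HIGH ENERGIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study planar dispersing billiards with corners whose walls are replaced by an inverse-power potential $\varepsilon\sum Q_i^{-\alpha}$. Turaev and Rom-Kedar proved that a polygon closing at a corner produces elliptic islands, provided a certain scattering function has a non-degenerate extremum and the table is deformed together with $\varepsilon$. We compute the deflection of trajectories which pass the corner at a distance of order $\varepsilon^{1/(\alpha+1)}$, and we prove a $C^\infty$ closing lemma for corner polygons. It follows that every corner produces islands after an arbitrarily small deformation, with no assumption on the scattering function. These islands are much larger than the corner islands known before. Our main result removes the dependence of the table on $\varepsilon$. Suppose the table has a corner of angle $\pi/n$, $n\ge3$ (with any $\alpha$), or any corner sharper than $\pi/3$ (with $\alpha$ large). Then, after a single arbitrarily $C^\infty$-small perturbation of the $Q_i$, the flow has an island of measure at least $c\,\varepsilon^{2/(\alpha+1)}$ for *every* sufficiently small $\varepsilon$. Such a system is non-ergodic at all sufficiently high energies, although its limit billiard is mixing.

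## 1. INTRODUCTION

A fast particle confined by repelling walls moves almost like a billiard ball. If the walls are dispersing, the billiard is ergodic and mixing [16, 1], but the smooth flow need not be. Donnay [5] constructed finite-range potentials with elliptic islands. Turaev and Rom-Kedar [17] showed that a periodic orbit tangent to the boundary creates islands in arbitrarily steep potentials, and in [13] they estimated the size of these islands by rescaling the return map.

In [18] the same authors analyzed orbits which enter a corner. They described the corner by a scattering function and considered a polygon which starts and ends at the vertex. Their Theorem 3 assumes that the outgoing angle of the polygon is a non-degenerate extremum of the scattering function. It gives islands of size $O(\delta^2)$, where $\delta(\varepsilon)$ is the thickness of the wall. The islands exist in a wedge of width $\delta^2$ in the plane of the smoothing parameter $\varepsilon$ and a shape parameter $\gamma$. Their Theorem 4 gives linearly stable orbits farther from the vertex, assuming that the scattering function is monotone there. Corner islands were observed numerically in [6], and linearly stable orbits near symmetric corners were found in all dimensions in [12]. See [14] for a survey.

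These results leave three questions. First, the scattering function is not known explicitly, so the assumptions on it are hard to check. Second, the singular periodic orbit is assumed to exist. For tangent orbits, the density of tables having one was conjectured in [17], and a partial result is given in [10]. Third, the table is tuned as $\varepsilon$ decreases, since nothing forces the wedge to contain a line $\gamma=\mathrm{const}$. A given system could therefore lose these islands once the energy is large. Non-ergodicity at all high energies was proved in [15] for containers whose billiard has a stable orbit and for rectangular boxes. To our knowledge, it was not known for any bounded dispersing table.

We address the three questions for inverse-power potentials. The main new ingredient is a polygon which passes through the corner twice. One passage creates an island, and the other supplies the displacement which would otherwise require moving the walls.

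## 2. FORMULATION AND MAIN RESULTS

2.1. *Tables and potentials.* A *dispersing table* is a bounded connected domain $D\subset\mathbb R^2$ whose boundary consists of finitely many $C^\infty$ arcs $S_i$, convex into $D$ and of strictly positive curvature. The arcs meet only at corners, with angles in $(0,\pi)$. For each arc we fix a *pattern function* $Q_i\in C^\infty(\mathbb R^2)$ which is positive on $\overline D\setminus S_i$ and vanishes on $S_i$ with non-zero gradient. For $\alpha>0$ we consider the flow of

$$H=\tfrac12|p|^2+\varepsilon V(x),\qquad V=\sum_i Q_i^{-\alpha},\tag{2.1}$$

on the level $H=\frac12$. Up to a rescaling of time, this is the flow of the fixed Hamiltonian $\frac12|p|^2+V$ at energy $1/(2\varepsilon)$.

At a corner $O$, the *strength* of the side $S_i$ is $|\nabla Q_i(O)|^{-\alpha}$. When the table is deformed by a diffeomorphism $h$, the pattern functions are replaced by $Q_i\circ h^{-1}$. An *island* is an invariant solid torus around an elliptic periodic orbit, and its measure is its Liouville measure in the energy level. The walls have thickness $\delta=\varepsilon^{1/\alpha}$. We work at the larger scale

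$$\rho=\varepsilon^{1/(\alpha+1)}\gg\delta .$$

**Definition 1.** *A corner of angle $\theta$ is **admissible** in each of the following cases:*

- *(A1) $\theta=\pi/n$ for an integer $n\ge3$.*
- *(A2) $\theta<\pi/3$, $\pi/\theta\notin\mathbb N$, $\alpha\ge2$, and*
$$\frac{2s^\alpha}{1-s^2}\le\max(1,\cot\theta)^{\alpha-2},\qquad\text{where } s=\frac{\cos\frac{(N-1)\theta}{2}}{\sin\theta}<1,\quad N=\Big\lfloor\frac\pi\theta\Big\rfloor .$$
- *(A3) $\pi/3<\theta<\pi/2$, and the ratio of the larger strength to the smaller one exceeds $(1-2\cos^2\theta)/(2\cos^{\alpha+2}\theta)$.*

In particular, every corner with $\theta\le\pi/3$ is admissible for all large $\alpha$.

2.2. *Main results.* In section 3 we attach an explicit trigonometric sum $C$ to each way of passing through a corner. In section 5 we show that a trajectory which misses the vertex by $\rho u$ is deflected, relative to the billiard, by $\rho(Cu^{-\alpha}+o(1))$. This replaces the unknown scattering function by a formula.

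Theorem 1 is a closing lemma: prescribed passages can be joined into a closed polygon by a $C^\infty$-small deformation of the table. Theorem 2 shows that a passage with $C>0$ produces islands of size $\rho$ in a parameter wedge of width $\rho$, compared with $\delta^2$ in [18]. Its hypotheses hold for a dense set of dispersing tables, for every $\alpha>0$.

Theorem 3 gives islands for all small $\varepsilon$ on a fixed table which has a suitable polygon with two passages. The main result is Theorem 4: *if the table has an admissible corner, then an arbitrarily $C^\infty$-small perturbation of the pattern functions, independent of $\varepsilon$, gives a flow with an island of measure at least $c\rho^2$ for all sufficiently small $\varepsilon$.*

## 3. BILLIARD MOTION THROUGH A CORNER

Put the origin at the vertex $O$, and let $\tau$ be the polar angle of the bisector of the tangent wedge. Take a ray which comes to $O$ from inside the wedge, and shift it by $u>0$ towards one side, called the *first side*. Let $\psi\in(0,\theta)$ be the angle between the ray and this side.

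Unfold the wedge at each reflection. In suitable Cartesian coordinates $(X,Y)$ the trajectory becomes the line $Y=u$, with $X$ increasing. The copies of the sides become rays $L_k$ with polar angles $\pi-\psi_k$, where

$$\psi_k=\psi+(k-1)\theta .$$

The line crosses $L_1,\dots,L_n$, where $\psi_n<\pi<\psi_{n+1}$. We exclude the value of $\psi$ for which some $\psi_k$ equals $\pi$. The $k$-th crossing is at distance $u/\sin\psi_k$ from $O$.

We call the pair (first side, $\psi$) a *passage*. As $u\to+0$, the first and last edges of the trajectory tend to the *incoming* and *outgoing rays* of the passage. Their polar angles $\phi,\phi'$ in the original plane satisfy

$$\phi+\phi'=2\tau\pm(\pi-n\theta)\quad(n\text{ odd}),\qquad \phi-\phi'=\pm(\pi-n\theta)\quad(n\text{ even}),\tag{3.1}$$

with the upper sign when the first side has polar angle $\tau-\theta/2$. This is the billiard scattering law $\Phi_\pm$ of [18].

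Let $\kappa_k$ be the curvature at $O$ of the side hit at the $k$-th reflection, and let $w_k$ be the strength of the *other* side. Put $s_k=\sin\psi_k/\sin\theta$ and

$$K=\sum_{k=1}^n\frac{2\kappa_k}{\sin\psi_k},\qquad C=\sum_{k=1}^n w_ks_k^\alpha\,(\cot\psi_{k+1}-\cot\psi_{k-1}).\tag{3.2}$$

Let $w'$ be the strength of the first side and $w''$ that of the second. Since $\cot\psi_{k+1}-\cot\psi_{k-1}=2\cot\theta/(1-s_k^2)$, we have

$$C=2\cot\theta\,(w''S_{\rm odd}+w'S_{\rm even}),\qquad S_{\rm odd/even}=\sum_{k\ {\rm odd/even}}\frac{s_k^\alpha}{1-s_k^2}.\tag{3.3}$$

A passage is *focusing* if $C>0$, *defocusing* if $C<0$, and *balanced* if $C=0$ and $S_{\rm even}\ne0$.

**Lemma 1.** *Let $\pi/\theta\notin\mathbb N$ and $N=\lfloor\pi/\theta\rfloor$, and fix the first side. For $\pi-N\theta<\psi<\theta$ we have $n=N$, and $C\to+\infty$ as $\psi\to\theta$. For $0<\psi<\pi-N\theta$ we have $n=N+1$, and $C\to-\infty$ as $\psi\to0$.*

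*Proof.* The values of $n$ follow from its definition. As $\psi\to\theta$, the only unbounded quantity in (3.2) is $-\cot\psi_0\to+\infty$, and its factor $s_1^\alpha$ tends to 1. As $\psi\to0$, the only unbounded quantity is $-\cot\psi_1\to-\infty$, and its factor $s_2^\alpha$ tends to 1. □

**Lemma 2.** *In case (A2) there is a balanced passage with $n=N$. The same holds for all angles slightly smaller than an angle in (A1). In case (A3) there is a balanced passage with $n=3$.*

*Proof.* Let $n=N\ge3$. Then $s_1,s_N<1$, and $s_k>1$ for $1<k<N$. Hence only the terms $k=1,N$ in (3.3) are positive. Put $\bar\psi=(\pi-(N-1)\theta)/2$. It suffices to show that

$$S_{\rm odd}+S_{\rm even}<0\ \text{ at }\bar\psi,\qquad S_{\rm even}<0\ \text{ on }[\bar\psi,\theta).\tag{3.4}$$

Indeed, choose the first side so that $w'\ge w''$. Then $C(\bar\psi)<0$, so by Lemma 1 the function $C$ has a zero in $(\bar\psi,\theta)$. This zero is a balanced passage.

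In case (A2) we have $s_1=s_N=s$ at $\bar\psi$, and $s_N\le s$ on $[\bar\psi,\theta)$. There is also an even $k$ with $1<k<N$ and $s_k\ge\max(1,\cot\theta)$. If $\theta>\pi/4$, take $k=2$. Otherwise take an even $k$ with $|\psi_k-\pi/2|\le\theta$. The corresponding term is less than $-s_k^{\alpha-2}$, so (A2) implies (3.4).

Now let $\theta=\pi/n$. Then $\psi_{k+n}=\psi_k+\pi$, and for $\alpha=0$ the sum $S_{\rm odd}+S_{\rm even}$ telescopes to zero. Every term strictly decreases with $\alpha$, so

$$S_{\rm odd}+S_{\rm even}<0\qquad\text{for }\theta=\pi/n,\ \alpha>0,\ \psi\in(0,\theta).\tag{3.5}$$

If $n$ is odd, all terms of $S_{\rm even}$ are negative. If $n$ is even, $S_{\rm even}$ itself telescopes to zero at $\alpha=0$. In both cases $S_{\rm even}$ is negative and has no singularity on the closed interval $[\theta/2,\theta]$. By continuity, (3.4) holds for slightly smaller $\theta$, for which $N=n$.

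In case (A3) take $n=3$ and choose the weaker side as the first one. Here $S_{\rm even}<0$. At $\psi=\pi/2-\theta$ we have $s_1=s_3=\cot\theta$ and $s_2=1/\sin\theta$, and (A3) says exactly that $C>0$. By Lemma 1, $C$ vanishes at a smaller $\psi$. □

A *link* is a billiard trajectory from $O$ to $O$ all of whose intermediate reflections are *regular*, that is, non-tangent and not at corners. A *corner polygon* is a cyclic sequence of passages in which a link joins each outgoing ray to the next incoming ray.

Near a ray of a passage we describe the line $Y=y+\omega X$ by the coordinates $(y,\omega)$. In these coordinates the linearized billiard map along a link is

$$B=\begin{pmatrix}a&b\\ *&d\end{pmatrix},\qquad\det B=1 .$$

Up to a sign, $B$ is a product of matrices $\left(\begin{smallmatrix}1&l\\0&1\end{smallmatrix}\right)$ for flights of length $l$ and $\left(\begin{smallmatrix}1&0\\2\kappa/\cos\varphi&1\end{smallmatrix}\right)$ for reflections with incidence angle $\varphi$. For given passages at the two ends, the sign changes with the parity of the number of reflections. We call the link *positive* if the sign is $+$. In that case $a,d>1$, and $b$ is at least the length of the link.

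## 4. EXISTENCE OF CORNER POLYGONS

Let $T$ be the billiard map in the usual coordinates $(r,\varphi)$, and let $\iota(r,\varphi)=(r,-\varphi)$, so that $\iota T\iota=T^{-1}$. Let $\mathcal S$ consist of the tangent and corner collisions together with their images and preimages under $T$. It is an $\iota$-invariant finite union of curves of finite length. An *unstable curve* is the trace of a divergent wave front.

We use the following known properties of dispersing tables. See [16, 1, 3] for the general theory and [2] for tables with corners. The complexity assumption made in [2] was removed in [4].

- (F1) $T$ takes unstable curves to unstable curves, and $T^k$ expands them by at least $c_0\lambda^k$, where $\lambda>1$. Away from the corners their slopes lie between two positive constants. The number of reflections per unit length is bounded.
- (F2) $T$ is mixing with respect to its smooth invariant measure.
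- (F3) Almost every point of an unstable curve has a regular forward orbit and a local stable manifold, and the stable lamination is absolutely continuous. Consequently, if $\Omega$ has full measure, then for almost every $x$ on the curve there is $y\in\Omega$ with $\operatorname{dist}(T^kx,T^ky)=O(\lambda^{-k})$.

The next lemma uses returns to a set of uniform hyperbolicity, as in Katok's closing lemma [7].

**Lemma 3.** *There is a full-measure set of "good" directions in the wedge with the following property. For any good $\phi,\phi'$, all large $j$ and either parity, there is a link whose number of reflections is at least $j$ and has that parity. Its first and last edges have polar angles $\phi+O(\lambda^{-j})$ and $\phi'+O(\lambda^{-j})$. Its other edges stay at distance at least $cj^{-2}$ from $O$, where $c>0$ does not depend on $j$.*

*Proof.* The set

$$\Lambda_\ell=\{y:\ \operatorname{dist}(T^ky,\mathcal S)\ge\ell(1+|k|)^{-2}\text{ for all }k\in\mathbb Z\}$$

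is $\iota$-invariant, and its complement has measure $O(\ell)$. Fix $\ell$ such that $\Lambda_\ell$ has positive measure. Fix $\ell_1>0$ such that $c_0^{-1}\ell_1\lambda^{-k}\le\frac\ell4(1+k)^{-2}$ for all $k\ge0$. Choose $\Pi\subset\Lambda_\ell$ of positive measure and of diameter much smaller than $\ell_1$.

Let $\Omega$ be the set of $y\in\bigcup_{\ell'>0}\Lambda_{\ell'}$ which, for all large $j$, visit each of $\Pi$ and $\iota\Pi$ at both even and odd times in $[j,2j]$. By (F2) and the ergodic theorem for $T^2$, the set $\Omega$ has full measure.

The first collisions $x(\phi)$ of the rays issuing from $O$ form finitely many unstable curves. Call $\phi$ good if $x=x(\phi)$ is an interior point of such a curve $F$ and (F3) provides a point $y\in\Omega$ for it. The orbit of $y$ approaches $\mathcal S$ at most polynomially fast. Hence there is $k_0$ such that $\operatorname{dist}(T^kx,\mathcal S)\ge\frac12\operatorname{dist}(T^ky,\mathcal S)$ for $k\ge k_0$. If $T^my\in\Lambda_\ell$, it follows that

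$$\operatorname{dist}(T^kx,\mathcal S)\ge\tfrac\ell2(1+m-k)^{-2},\qquad k_0\le k\le m .$$

Enlarge an arc $F_m\subset F$ around $x$ until $T^mF_m$ has length $\ell_1$ on each side of $T^mx$. By (F1), during this process $T^kF_m$ stays within $c_0^{-1}\ell_1\lambda^{k-m}$ of $T^kx$. For $k_0\le k\le m$ it therefore stays at distance at least $\frac\ell4(1+m-k)^{-2}$ from $\mathcal S$. For $k<k_0$ and large $m$, it stays in a small neighborhood of the regular orbit of $x$. So no singularity interrupts the enlargement.

Do this for $\phi$ with $T^my\in\Pi$, and for $\phi'$ with $T^{m'}y'\in\iota\Pi$, where $m,m'\in[j,2j]$. The curve $T^mF_m$ is increasing and $\iota T^{m'}F'_{m'}$ is decreasing, with slopes bounded away from zero and infinity. Both extend by $\ell_1$ to each side of a point near $\Pi$. Hence they intersect.

The intersection point lies on a link with $m+m'+1$ reflections, and we may choose the parity of this number. The end directions are as claimed because $F_m$ and $F'_{m'}$ have length $O(\lambda^{-j})$. All reflection points are at distance at least $\mathrm{const}\cdot j^{-2}$ from $O$. Near $O$ the table lies in a sector of angle less than $\pi$, so the edges joining these points obey the same bound with a smaller constant. □

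**Theorem 1.** *At a corner of a dispersing table $D$, take either one passage, or two passages which have different first sides and whose numbers of reflections are not both even. Then there are diffeomorphisms $h_j\to\mathrm{id}$ in $C^\infty$ such that $h_j(D)$ has a corner polygon whose passages tend to the given ones. Its links are positive, and their lengths tend to infinity.*

*Proof.* The rays of a passage depend isometrically on $\psi$, so both are good for almost every $\psi$. By a diagonal argument we may assume that all the given rays are good. Take the links from Lemma 3, with the parities which make them positive.

Their end directions satisfy (3.1) up to $O(\lambda^{-j})$. The right-hand sides of (3.1) are affine in $(\tau,\theta)$. By our assumption, their gradients for the given passages are linearly independent. So the relations hold exactly for some $(\tau_j,\theta_j)=(\tau,\theta)+O(\lambda^{-j})$.

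Let $I+E_j$, with $E_j=O(\lambda^{-j})$, be a linear map taking the tangent wedge to the wedge with parameters $(\tau_j,\theta_j)$. Put

$$h_j(x)=x+\chi(j^2x)E_jx,$$

where $\chi$ is a cutoff function equal to 1 near 0 and supported in $|x|<c/2$. Then $\|h_j-\mathrm{id}\|_{C^r}=O(j^{2r}\lambda^{-j})\to0$ for every $r$.

The support of the deformation meets only the first and last edges of the links. These make angles with the sides which are bounded away from zero, so they remain inside the table. Thus the links are also trajectories in $h_j(D)$, where they form the required polygon. Their lengths tend to infinity by (F1). □

## 5. LOCAL ANALYSIS OF THE SMOOTH FLOW

5.1. **Regular reflections.** We need a version of the approximation theorems of [17, 11] which includes integrals along trajectories. It is proved in the appendix.

**Lemma 4.** *Let $H=\frac12|p|^2+\mu(q^{-\alpha}+W)$. Consider a billiard trajectory in $\{q>0\}$ which joins two cross-sections and has one non-tangent reflection, at a point where $\nabla q\ne0$. Let $q$, $W$ and $G(x,p)$ be smooth near it. Then, on $H=\frac12$, the Poincaré map and the integral $\int G\,dt$ differ from those of the billiard by $O(\mu^{1/\alpha}+\mu|\ln\mu|)$ in every $C^r$ norm. The same holds if $q,W,G$ depend on $\mu$ and converge in $C^\infty$ as $\mu\to0$.*

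5.2. **The corner map.** Fix a passage and a small $r_0>0$. Place cross-sections perpendicular to its two rays at distance $r_0$ from $O$. Divide lengths and time by $\rho$. In the rescaled position $\xi=x/\rho$, the Hamiltonian becomes

$$H=\tfrac12|p|^2+\rho U,\qquad U=\sum q_i^{-\alpha},\qquad q_i(\xi)=Q_i(\rho\xi)/\rho .$$

Between consecutive reflections we write $\xi=(X,Y)$ in the unfolded coordinates of section 3. We describe a trajectory by its tangent line $Y=u+\rho vX$. Thus $(u,v)=(y,\omega)/\rho$.

**Proposition 1.** *As $\varepsilon\to0$, the map between the two cross-sections converges in $C^\infty$, on compact subsets of $\{u>0\}$, to*

$$(u,v)\mapsto(u,\ v+Ku+Cu^{-\alpha}).\tag{5.1}$$

*Proof.* In the sector between $L_k$ and $L_{k+1}$, the function $U$ converges to $U_k+U_{k+1}$. Here $U_i$ is the strength of $L_i$ times $|X\sin\psi_i+Y\cos\psi_i|^{-\alpha}$. Note that

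$$\partial_YU_i=\cot\psi_i\;\partial_XU_i .\tag{5.2}$$

First consider the two legs $X_0\le|X|\le r_0/\rho$, with $X_0$ large and fixed. With $X$ as the independent variable,

$$\frac{dv}{dX}=-\frac{(1+\rho^2v^2)(U_Y-\rho vU_X)}{1-2\rho U},\qquad\frac{du}{dX}=-\rho X\frac{dv}{dX}.$$

On the legs $q_i\ge\mathrm{const}\cdot|X|$ and $|\rho X|\le r_0$. So the right-hand sides and all their $(u,v)$-derivatives are $O(|X|^{-\alpha-1})$, uniformly in $\rho$. For fixed $X$, the right-hand sides converge to $-U_Y(X,u)$ and $0$, where $U$ is now the limit potential. By dominated convergence and Gronwall's inequality, the maps along the legs converge in $C^\infty$. In the limit $u$ is unchanged. By (5.2), each of the two walls adds $-\cot\psi_i\,[U_i]$ to $v$, where brackets denote the increment along the line $Y=u$.

Next, cut the region $|X|\le X_0$ by sections $X=\mathrm{const}$ into pieces containing one reflection each. Locally in $u$, these sections can be fixed. Consider the $k$-th piece, and write $U=q^{-\alpha}+W$, where $q$ belongs to the reflecting side. By Lemma 4 with $\mu=\rho$, the changes of $Y$ and of the direction across this piece tend to zero in $C^\infty$. Hence so does the change of $u$. It remains to find the change of $v$.

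Let $e=(-\cos\psi_k,\sin\psi_k)$ be the unit vector along $L_k$. Rotate $\nabla q$ by a right angle, and multiply it by the constant which makes it equal to $e$ at the vertex. This gives a vector field $e+\rho e'(\xi)$, where $e'$ converges in $C^\infty$. The singular force is orthogonal to this field. Differentiating $p\cdot(e+\rho e')$ along the flow therefore gives the exact identity

$$\frac{[p\cdot e]}{\rho}=-\int\nabla W\cdot(e+\rho e')\,dt+\int p\cdot(De')p\,dt-[p\cdot e'] .\tag{5.3}$$

By Lemma 4, the right-hand side converges in $C^\infty$ to its value on the billiard trajectory in the wedge.

On that trajectory, the last two terms add up to $-(p^+-p^-)\cdot e'$, evaluated at the reflection point. The jump $p^+-p^-$ is $2\sin\psi_k$ times the inward normal. The normal component of $e'$ there is $-\kappa_ku/\sin\psi_k$. So these two terms give $2\kappa_ku$.

On the sections,

$$p\cdot e=-\sqrt{1-2\rho U}\,\cos(\psi_k+\arctan\rho v).$$

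Since $\sin\psi_k\ne0$, identity (5.3) shows that the outgoing value of $v$ converges in $C^\infty$. In the limit,

$$\sin\psi_k\,[v]+\cos\psi_k\,[U_k+W]=2\kappa_ku+\cos\psi_k\,[W]-\sin\psi_k\int W_Y\,dX .$$

Here $W=U_{k-1}$ before the crossing and $W=U_{k+1}$ after it. Thus

$$[v]=\frac{2\kappa_ku}{\sin\psi_k}-\cot\psi_k\,[U_k]-\int W_Y\,dX .$$

Now add up all the pieces. The curvature terms give $Ku$. By (5.2), each wall $L_i$, $0\le i\le n+1$, gives $-\cot\psi_i$ times the increment of $U_i$ over the part of the line which lies in the sectors adjacent to $L_i$. The endpoints at infinity contribute nothing. At the $k$-th crossing, the part belonging to $L_{k-1}$ ends and the part belonging to $L_{k+1}$ begins. At that point $U_{k-1}=U_{k+1}=w_k(u/s_k)^{-\alpha}$. The total is $Cu^{-\alpha}$, with $C$ given by (3.2). □

5.3. **Extrema of the scattering function.** In [18, §5.3.1], extrema of the scattering function at $\theta=\pi/n$ were obtained for almost every $\alpha$ and incoming directions near the bisector, conditionally on a spectral conjecture. The conjecture is not needed for this.

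**Corollary 1.** *Consider a straight wedge of angle $\pi/n$, $n\ge3$, with linear $Q_1,Q_2$ of equal strength. For every $\alpha>0$ and every incoming direction inside the wedge, the scattering function of [18] is non-constant and has an extremum.*

*Proof.* The proof of Proposition 1 applies with $K=0$, and $C<0$ by (3.5). Beyond the cross-sections the direction changes by $O(\varepsilon)=o(\rho)$. So for $u=1$ and some $v=o(1)$, the trajectory has exactly the prescribed asymptotic incoming direction. Its outgoing direction differs from that of the billiard by $\rho(C+o(1))\ne0$. By homogeneity, $\varepsilon$ can be scaled to 1.

By [18, Lemmas 3 and 4], the scattering function is continuous and tends to the billiard values $\Phi_\pm$ at the two ends. These values coincide for $\theta=\pi/n$, so the function has an extremum. □

## 6. ISLANDS NEAR CORNER POLYGONS

By Lemma 4 with $\mu=\varepsilon$, the map along a link differs from the billiard map by $O(\varepsilon^{1/\alpha}+\varepsilon|\ln\varepsilon|)=o(\rho)$ in every $C^r$ norm. In the coordinates $(u,v)$ it therefore converges to the linear map $B$. So the return map near a corner polygon converges in $C^\infty$ to a composition of the maps (5.1) and $B$, which we call the *limit map*.

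Call an elliptic fixed point *non-degenerate* if it has no resonances of order at most four and its first Birkhoff coefficient is non-zero. Suppose the limit map has such a point. By Moser's twist theorem [9], every area-preserving map close to it in $C^\infty$ has an elliptic fixed point nearby, surrounded by an invariant curve which encloses a disc of fixed radius. Our return maps preserve the symplectic form, which equals $\rho^2(1+o(1))\,du\wedge dv$. Hence:

($*$) *If the limit map has a non-degenerate elliptic fixed point, then for all small $\varepsilon$ the flow has an island of measure at least $c\rho^2$. Its cross-section contains a disc with radius of order $\rho$, and its periodic orbit tends to the polygon.*

We check non-degeneracy by a classical fact (see [8]), whose proof is recalled in the appendix.

**Lemma 5.** *Let $F_t$, $t\ge0$, be area-preserving maps with fixed points $P_t$, both depending smoothly on $t$, and let $P_t$ be elliptic for $t>0$. Suppose that $DF_0(P_0)$ has trace 2 and is not the identity, and that $P_0$ is a root of the fixed point equation of multiplicity exactly two. Then $P_t$ is non-degenerate for all small $t>0$.*

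6.1. **One passage.** Consider a polygon with one passage. Include the pattern functions in a smooth family with parameter $\gamma$, which acts near $O$ by a translation (possibly zero). Attach the coordinates to the vertex. To first order, the billiard map along the link is $(y,\omega)\mapsto B(y,\omega)+\gamma(m_1,m_2)$. We say that the family *unfolds* the polygon if

$$\nu=(1-d)m_1+bm_2\ne0 .$$

**Theorem 2.** *(a) Let a dispersing table have a corner polygon with one focusing passage, and let a family unfold it. Then there are $g_1<g_2$ and $c>0$ such that, for all small $\varepsilon$ and all $\gamma\in[g_1\rho,g_2\rho]$, the flow has an island of measure at least $c\rho^2$.*

*(b) For any dispersing table, any of its corners and any $\alpha>0$, an arbitrarily $C^\infty$-small deformation gives a table with such a polygon and such a family.*

*Proof.* (a) Put $\gamma=g\rho$. The limit map is (5.1), followed by $B$ and the translation by $g(m_1,m_2)$. Eliminating $v$ gives

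$$u_{k+1}+u_{k-1}=Au_k+bCu_k^{-\alpha}+\nu g,\qquad A=a+d+bK .\tag{6.1}$$

Here $|A|>2$, and $A$ has the sign of $b$. Every $u>0$ is a fixed point for exactly one value $g=g(u)$, and the trace there is $A-\alpha bCu^{-\alpha-1}$. Since $C>0$, the trace is strictly monotone in $u$ and runs through all of $[-2,2]$.

At the point where the trace is 2, the derivative of (6.1) is not the identity. The root is exactly double, because $(u^{-\alpha})''\ne0$. Lemma 5 gives an interval of non-degenerate elliptic points, on which $g'(u)\neq0$. Apply ($*$) on a compact subinterval.

(b) After a small deformation, $\pi/\theta\notin\mathbb N$. Lemma 1 provides a focusing passage, and Theorem 1 closes it by a positive link. Now translate a small neighborhood of $O$ by $\gamma e$, leaving the reflection points of the link in place. Let $n_{\rm in},n_{\rm out}$ be the unit vectors of the $Y$-axes of the two rays. Then $m_1=a\,e\cdot n_{\rm out}-e\cdot n_{\rm in}$ and $bm_2=(ad-1)\,e\cdot n_{\rm out}$. For $e=n_{\rm in}+n_{\rm out}$ we get

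$$\nu=(a+d-2)(1+n_{\rm in}\cdot n_{\rm out}).$$

Finally, $n_{\rm in}\cdot n_{\rm out}=(-1)^{n+1}\cos(\phi-\phi')$. This is not $-1$, by (3.1) and because $|\phi-\phi'|<\pi$ and $n\theta\ne\pi$. □

At $g=0$, equation (6.1) has no fixed point if $C>0$, and only a hyperbolic one if $C<0$. This is why we need a second passage to keep the table fixed.

6.2. **Two passages.** Consider a polygon with two passages, with coefficients $K_i,C_i$. Let $a_i,b_i,d_i$ be the entries of $B$ for the link leaving passage $i$. Put $\beta_i=1/b_i$ and $\beta=\beta_1+\beta_2$.

**Theorem 3.** *Let a dispersing table have a corner polygon with two passages and two positive links. There are numbers*

$$0<R_-<R_*<\frac{\beta^{\alpha+1}}{K_1^\alpha K_2},$$

*depending only on the table, the polygon and $\alpha$, with the following property. If $C_2<0$ and $R_-<C_1/|C_2|<R_*$, then for every sufficiently small $\varepsilon$ the flow has an island of measure at least $c\rho^2$.*

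*Proof.* Rescaling $(u,v)$ by a constant, we may assume that $C_2=-1$ and $C_1=R$. Let $u_k$ and $z_k$ be the successive values of $u$ at the first and second passages. Eliminating $v$, we write the limit map $(z_{k-1},u_k)\mapsto(z_k,u_{k+1})$ as

$$\begin{aligned}\beta_1z_k+\beta_2z_{k-1}&=f_1(u_k),&\quad f_1(u)&=A_1u+Ru^{-\alpha},\\ \beta_1u_k+\beta_2u_{k+1}&=f_2(z_k),&\quad f_2(z)&=A_2z-z^{-\alpha}.\end{aligned}\tag{6.2}$$

Here $A_1=a_1\beta_1+d_2\beta_2+K_1$ and $A_2=a_2\beta_2+d_1\beta_1+K_2$, so $A_i>\beta+K_i$.

The fixed point equations are $f_1(u)=\beta z$ and $f_2(z)=\beta u$. The function $f_2$ is an increasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$. So the second equation defines $z=z(u)$, with $z(0)>0$ and $z'=\beta/f_2'\in(0,1)$. The first equation becomes

$$R=\Gamma(u):=u^\alpha\big(\beta z(u)-A_1u\big).$$

The function $\Gamma$ vanishes at 0, is positive for small $u>0$, and is negative for large $u$. Let $R_*>0$ be its maximum, attained at $u_*$.

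At this fixed point $\beta z>A_1u$, so $u<z$ and $u<\beta z/K_1$. Then $A_2z-z^{-\alpha}=\beta u<\beta z$, which gives $K_2z^{\alpha+1}<1$. Hence

$$R_*<u^\alpha\beta z<\frac{(\beta z)^{\alpha+1}}{K_1^\alpha}<\frac{\beta^{\alpha+1}}{K_1^\alpha K_2}.$$

The multipliers $\zeta^{\pm1}$ of a fixed point of (6.2) satisfy $(\beta_1+\beta_2\zeta)(\beta_1+\beta_2\zeta^{-1})=f_1'f_2'$. Differentiating the identity

$$f_1(u)-\beta z(u)=u^{-\alpha}(R-\Gamma(u))\tag{6.3}$$

at a fixed point, we find

$$\zeta+\zeta^{-1}=2+\frac{f_1'f_2'-\beta^2}{\beta_1\beta_2}=2-\frac{f_2'\,u^{-\alpha}\,\Gamma'(u)}{\beta_1\beta_2}.\tag{6.4}$$

We claim that $\Gamma''(u_*)<0$. At $u_*$ we have $f_1'f_2'=\beta^2$, and (6.3) gives

$$-u^{-\alpha}\Gamma''=f_1''+\beta^3f_2''/(f_2')^3 .$$

Both functions $f_i$ satisfy $t^2f''(t)=\alpha(f(t)-tf'(t))$. Put $Z=zf_2'-\beta u=(\alpha+1)z^{-\alpha}>0$. Then $f_1''=\alpha\beta Z/(u^2f_2')$ and $f_2''=-\alpha Z/z^2$. Therefore

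$$-u^{-\alpha}\Gamma''=\frac{\alpha\beta Z}{u^2f_2'}\left(1-\Big(\frac{\beta u}{zf_2'}\Big)^2\right)>0,$$

because $0<\beta u<zf_2'$. This proves the claim.

Thus the fixed point at $R=R_*$ is exactly double. The derivative there has trace 2. It is not the identity, since the linearized fixed point equations have rank one. For $u$ slightly smaller than $u_*$ we have $\Gamma'(u)>0$, so by (6.4) the fixed point with $R=\Gamma(u)$ is elliptic. By Lemma 5 it is non-degenerate for all $R$ in some interval $(R_-,R_*)$. Now apply ($*$). □

## 7. NON-ERGODICITY AT ALL HIGH ENERGIES

The links supplied by Theorem 1 are long, so $\beta$ is small and Theorem 3 requires a very small positive $C_1$. A balanced passage provides it.

**Theorem 4.** *Let $D$ be a dispersing table with pattern functions $Q_i$, and suppose it has an admissible corner for the given $\alpha$. Then every $C^\infty$-neighborhood of $(Q_i)$ contains pattern functions $(\tilde Q_i)$ of a dispersing table with the following property. There are $\varepsilon_0,c>0$ such that, for every $\varepsilon\in(0,\varepsilon_0)$, the flow (2.1) with $V=\sum\tilde Q_i^{-\alpha}$ has an island of measure at least $c\,\varepsilon^{2/(\alpha+1)}$. In particular, the Hamiltonian $\frac12|p|^2+\sum\tilde Q_i^{-\alpha}$ is non-ergodic on every sufficiently high energy level.*

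*Proof.* In case (A1), first decrease $\theta$ slightly. Then in all cases $\pi/\theta\notin\mathbb N$, and Lemma 2 gives a balanced passage. Take it as passage 1. As passage 2, take a defocusing passage from Lemma 1 with the opposite first side. The numbers of reflections are $(N,N+1)$, or $(3,3)$ in case (A3), so they are not both even.

Let $w'$ be the strength of the first side of passage 1. Multiply the pattern function of this side by a constant, so that $w'$ becomes $(1+t)w'$, where $|t|\le t_0$. This does not change the table. Fix an arbitrarily small $t_0>0$ such that $C_2(t)<0$ on this interval. By (3.3),

$$C_1(t)=2t\,w'S_{\rm even}\cot\theta,$$

and this has opposite signs at $t=\pm t_0$. So the range of $C_1(t)/|C_2(t)|$ contains an interval $[0,\bar R]$, $\bar R>0$, in its interior.

Apply Theorem 1 to the two passages. The coefficients (3.2) depend continuously on the passage, the angle, the curvatures and the strengths. Hence, for large $j$, the range of $C_1(t)/|C_2(t)|$ for the polygon in $h_j(D)$ still contains $[0,\bar R]$, and $C_2(t)$ is still negative.

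The numbers $K_1,K_2$ stay bounded away from zero, while $\beta\to0$ because the links become long. Fix $j$ so large that $h_j$ is as close to the identity as required and $\beta^{\alpha+1}/(K_1^\alpha K_2)<\bar R$. The interval $(R_-,R_*)$ of Theorem 3 then lies in $(0,\bar R)$, and it does not depend on $t$. Choose $t$ such that $C_1(t)/|C_2(t)|\in(R_-,R_*)$, and apply Theorem 3. □

## 8. SUMMARY AND CONCLUSIONS

At distances of order $\varepsilon^{1/(\alpha+1)}$, an inverse-power corner acts as an explicit kick, which can have either sign. A focusing kick produces islands when the table is tuned. A focusing and a defocusing kick scale in the same way with $\varepsilon$, so together they can hold an island in place on a fixed table. With the closing lemma, this shows that non-ergodicity at all high energies is a dense property among systems with an admissible corner.

Theorem 4 is a density statement. It does not assert that the property is generic, and $\varepsilon_0$ and $c$ depend on the perturbation. Unlike [18], we treat only inverse-power walls, since the argument relies on their homogeneity. Theorems 1–3 hold for all corner angles, but the proof of Theorem 4 needs a balanced passage. An obtuse corner has none, because there $n\le2$ and the terms of (3.3) all have the same sign. We do not know whether Theorem 4 holds for tables all of whose corners are obtuse.

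## 9. APPENDIX

9.1. **Proof of Lemma 4.** We use the division into an outer region and a boundary layer from [17, 11]. Away from the reflection point the perturbation is regular and of size $O(\mu)$. Near that point take coordinates $(s,q)$, with $s$ constant on the gradient lines of $q$. Then

$$H=\tfrac12(g_1p_s^2+g_2p_q^2)+\mu q^{-\alpha}+\mu W,$$

where $g_1,g_2$ are smooth and positive. Put $z=(s,p_s,\int G\,dt)$. The singular term does not appear in the equations for $z$. Since the reflection is not tangent, $E:=\frac12-\frac12g_1p_s^2-\mu W\ge2E_0$ near it, for some $E_0>0$. Put $w=\mu q^{-\alpha}$ and $q_*=(\mu/E_0)^{1/\alpha}$.

For $q_*\le q\le q_0$, with $q_0$ small and fixed, the momentum $p_q=\pm\sqrt{2(E-w)/g_2}$ is bounded away from zero. Hence $dz/dq=\mathcal Z_\pm(z,q,w,\mu)$ with smooth $\mathcal Z_\pm$, and the billiard corresponds to $w=\mu=0$. By Gronwall's inequality, applied also to the variational equations, the two solution maps differ in $C^r$ by

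$$O\Big(\mu+\int_{q_*}^{q_0}\mu q^{-\alpha}dq\Big)=O(\mu^{1/\alpha}+\mu|\ln\mu|).$$

For $q\le q_*$, put $q=\mu^{1/\alpha}\bar q$ and divide time by $\mu^{1/\alpha}$. Then

$$\bar q'=g_2p_q,\qquad p_q'=\alpha\bar q^{-\alpha-1}+O(\mu^{1/\alpha}),\qquad z'=O(\mu^{1/\alpha}).$$

Conservation of energy keeps $\bar q$ away from zero, so this is a regular perturbation of a one-dimensional repulsion. The trajectory returns to $q=q_*$ transversally, in bounded rescaled time. Hence $z$ changes by $O(\mu^{1/\alpha})$ in $C^r$. The same is true for the billiard in the layer $0\le q\le q_*$. On exit, $p_q$ is determined by $z$ and the energy. Composing these maps proves the lemma. □

9.2. **Proof of Lemma 5.** Write the trace as $2-h^2$, with $h\to0$. Since $DF_0(P_0)$ is a Jordan block, there are affine coordinates centered at $P_t$ and continuous in $t$, in which the linear part is $\bar y=y-h^2x$, $\bar x=x+\bar y$. Let $\sigma$ be the coefficient of $x^2$ in $\bar y$ at $t=0$. Multiplicity two means that $\sigma\ne0$.

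The substitution $x=h^2\xi$, $y=h^3\eta$ gives

$$\bar\xi=\xi+h\eta+o(h),\qquad\bar\eta=\eta+h(-\xi+\sigma\xi^2)+o(h)$$

in every $C^r$ norm. So near the origin, the iterate $F_t^{\lfloor1/h\rfloor}$ converges in $C^\infty$ to the time-one map of $\ddot\xi=-\xi+\sigma\xi^2$.

The oscillations of amplitude $r$ of this equation have frequency $1-\frac5{12}\sigma^2r^2+O(r^3)$. Hence the time-one map has a non-degenerate elliptic point, and so does $F_t^{\lfloor1/h\rfloor}$ for small $t>0$. The rotation angle of $F_t$ is small and non-zero, so $F_t$ has no resonances of order at most four. Its first Birkhoff coefficient is that of the iterate divided by $\lfloor1/h\rfloor$, and is therefore non-zero. □
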